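\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{mainlem}[theorem]{Main Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{sclaim}{Claim}[theorem]
\newtheorem*{maintheoremA}{Main Theorem A}
\newtheorem*{maintheoremB}{Main Theorem B}

\theoremstyle{definition}
\newtheorem{defin}{Definition}

\theoremstyle{remark}
\newtheorem{exam}{Example}

\renewcommand{\labelenumi}{\rm (\roman{enumi})}

\newcommand{\I}{{\cal I}}
\newcommand{\J}{{\cal J}}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Sh}{{\mathbb S}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\bb}{{\mathfrak b}}
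\newcommand{\cc}{{\mathfrak c}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\cov}{{\mathsf{cov}}}
\newcommand{\non}{{\mathsf{non}}}
\newcommand{\AS}{{\mathsf{AS}}}
\newcommand{\sub}{\subseteq}
\newcommand{\sem}{\setminus}
\newcommand{\re}{{\upharpoonright}}
\newcommand{\twoom}{2^\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Shattered Products and Axioms of Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct ccc forcing notions, called {\em shattered products}, that add a family of random reals and a family of Cohen reals. For each pair of reals of different kinds one may prescribe freely which of the two is generic over the other. This carries Brendle's idea of adding Cohen reals over fragments of a random extension from two-dimensional iterations to arbitrary bipartite tournaments. Using a generic tournament, we show that Freiling's axioms of symmetry for null sets and for meager sets can hold together. Thus, consistently, neither Fubini's theorem nor the Kuratowski-Ulam theorem has a counterexample of Sierpi\'nski's type. The continuum can be $\aleph_3$ in such a model, which is the least possible value, and we obtain equally sharp results in all finite dimensions.
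\end{abstract}


\section*{Introduction}

The theorems of Fubini and of Kuratowski and Ulam are among the closest parallels between Lebesgue measure and Baire category~\cite{Ox80}. Both allow us to exchange two quantifiers ``for almost all", and both do so only for sets that are measurable, or have the Baire property, as subsets of the plane. Sierpi\'nski~\cite{Si20} noticed that under CH some such restriction is needed: a well-order of the reals of type $\omega_1$ has countable sections in one direction and co-countable ones in the other. Sixty years later Friedman~\cite{Fri80} proved it consistent that the two iterated integrals of a bounded function on $[0,1]^2$ are equal whenever they exist. The combinatorial core of this statement is one of Freiling's {\em axioms of symmetry}~\cite{Fr86}. For a $\sigma$-ideal $\I$ on the reals the axiom reads:
\begin{itemize}
\item[] $\AS (\I)$: for every $f : \RR \to \I$ there are distinct $x,y$ with $x \notin f(y)$ and $y \notin f(x)$.
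\end{itemize}
Equivalently, no subset of the plane has all vertical sections in $\I$ and all horizontal sections in the dual filter. For the null ideal $\N$, $\AS(\N)$ is equivalent to Friedman's statement, and for the meager ideal $\M$, $\AS(\M)$ is the corresponding strong form of the Kuratowski-Ulam theorem. These principles and their relatives have been studied by Shipman~\cite{Sh90}, by Rec{\l}aw and Zakrzewski~\cite{RZ99}, and by Ciesielski and Laczkovich~\cite{CL03}.

Each of the two axioms is consistent, and for the same reason: $\non (\I) < \cov (\I)$ implies $\AS (\I)$. (Take $X \notin \I$ of size $\non (\I)$, then $y$ outside $X$ and outside all $f(x)$ with $x \in X$, and finally $x \in X \sem f(y)$.) So $\AS (\N)$ holds in the random model and $\AS (\M)$ holds in the Cohen model. But Rothberger's inequalities $\cov (\N) \leq \non (\M)$ and $\cov (\M) \leq \non (\N)$ prevent this argument from ever working for both ideals. {\em Can $\AS (\N)$ and $\AS (\M)$ hold simultaneously?} To our knowledge this has remained open.

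The usual constructions cannot provide such a model. Together the axioms imply $\cc \geq \aleph_3$ (Corollary~\ref{lower}), which rules out countable support iterations. Moreover, $\AS (\I)$ fails as soon as $\RR$ is the union of a chain of members of $\I$. A finite support iteration of nontrivial ccc forcing whose length has uncountable cofinality produces a chain of null sets covering $\RR$, namely the sets of reals of the intermediate models. A large measure algebra produces such a chain of meager sets. So do the {\em shattered iterations} with which Brendle~\cite{Br23} obtained $\aleph_1 < \cov (\M) < \non (\M)$.

Still, it is Brendle's idea that points the way. He starts with many random reals and adds reals that are Cohen over only some of them, while the others stay random over the new reals. His basic configuration consists of random reals $b_0,b_1$ and Cohen reals $c_0,c_1$ forming a cycle
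\[ b_0 \lhd c_0 \lhd b_1 \lhd c_1 \lhd b_0 , \]
where $x \lhd y$ means that $y$ is generic over $x$. Now suppose the null set $f(b_i)$ is coded by $(b_i,c_i)$. If each $b_i$ is random over the other pair, then $b_0,b_1$ witness $\AS (\N)$ for $f$. Dually, suppose the meager set $g(c_i)$ is coded by $(c_i,b_{1-i})$. If each $c_i$ is Cohen over the other pair, then $c_0,c_1$ witness $\AS (\M)$ for $g$. So one and the same cycle serves both axioms. What we need is a model in which such cycles are found everywhere and are not governed by any global order. We therefore choose the relation $\lhd$ generically, and then shatter a random extension according to it. This gives:

\begin{maintheoremA}
It is consistent that $\AS (\N)$ and $\AS (\M)$ both hold and $\cc = \aleph_3$. In particular, it is consistent that the iterated integrals of every bounded function on $[0,1]^2$ agree whenever they exist and that, at the same time, no subset of the plane has all vertical sections meager and all horizontal sections comeager.
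\end{maintheoremA}

The amalgamated limit, on which the construction of~\cite{Br23} rests, requires a two-dimensional well-founded index set, and a generic relation has no such structure. We replace it by a direct definition. Each Cohen real is the value of a generic continuous function at the random reals it is allowed to see, and the functions themselves are then forgotten. This device goes back to Pawlikowski's embedding of the iteration ``random, then Cohen" into the iteration ``Cohen, then random"~\cite{Pa86}. In Section~\ref{strategies} we show that it behaves coherently for every pattern of visibility. In Section~\ref{product} we define the resulting {\em shattered product} and prove that it realizes any prescribed relation $\lhd$ (Theorem~\ref{realize}). As in~\cite{Br23}, the ccc comes from a finitely additive strictly positive measure. Section~\ref{free} contains the combinatorics of the generic relation.

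There are natural $n$-dimensional axioms $\AS_n (\I)$, with $\AS_2 (\I) = \AS (\I)$, which yield the corresponding statements about iterated integrals and quantifiers in $n$ variables. We discuss them in Section~\ref{axioms}. Main Theorem A is the case $n = 2$, $\theta = \aleph_2$, $\lambda = \aleph_3$ of the following result, proved in Section~\ref{model}.

\begin{maintheoremB}
Assume GCH. Let $\theta < \lambda$ be cardinals with $\theta \geq \aleph_2$ regular and $cf (\lambda) > \omega$. There is a cofinality preserving extension in which
\[ \bb = \aleph_1, \;\;\;\; \cov (\N) = \non (\N) = \cov (\M) = \non (\M) = \theta, \;\;\;\; \dd = \cc = \lambda, \]
and in which $\AS_n (\N)$ and $\AS_n (\M)$ hold for every $n \geq 2$ such that $\theta \geq \aleph_n$ and $\lambda \geq \theta^{+(n-1)}$.
\end{maintheoremB}

Both restrictions on $n$ are necessary (Proposition~\ref{necessary}). It follows that $\aleph_{2n-1}$ is exactly the least value of $\cc$ compatible with $\AS_n (\N) + \AS_n (\M)$. For all $n$ together, the least value is $\aleph_{\omega \cdot 2 + 1}$. Section~\ref{problems} lists some questions we leave open.

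\bigskip

\noindent \underline{Notation}. Our references are~\cite{Ku11} for forcing, \cite{BJ95} for cardinal invariants, and~\cite{Ke95} for descriptive set theory. We work with the Cantor space $\twoom$ and write $\mu$ for the coin-tossing measure on $\twoom$ and on its countable powers. Since the usual spaces are isomorphic with respect to measure and with respect to category, nothing depends on this choice. $\cov (\I)$ is the least number of members of $\I$ needed to cover the space, and $\non (\I)$ is the least size of a set outside $\I$. $\bb$ and $\dd$ are the unbounding and dominating numbers. $\kappa^{+d}$ is the $d$-th successor of the cardinal $\kappa$.


\section{Axioms of symmetry}
\label{axioms}

In this section $\I$ is a proper $\sigma$-ideal on $\twoom$ containing all singletons.

\begin{defin}
If $f$ is a function on $[X]^d$, a set $H \in [X]^{d+1}$ is {\em free} for $f$ if $x \notin f (H \sem \{ x \})$ for all $x \in H$. For $n \geq 2$, $\AS_n (\I)$ is the statement that every $f : [\twoom]^{n-1} \to \I$ has a free set. \hfill $\dashv$
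\end{defin}

We shall use the following classical theorem several times. The case $d = 0$ is trivial.

\begin{theorem}[Kuratowski and Sierpi\'nski, {see~\cite{Kur51} and~\cite[\S\S 45--46]{EHMR84}}] \label{KS}
Let $\kappa$ be infinite and $d < \omega$. Every $g : [X]^d \to [X]^{< \kappa}$ has a free set iff $|X| \geq \kappa^{+d}$.
\end{theorem}

We first recall how the axioms give theorems of Fubini type. The arguments are those of Freiling~\cite{Fr86} (see also~\cite{Sh90}), and we include them for the reader's convenience. Write $\forall^\I x \; \varphi (x)$ for $\{ x : \neg \varphi (x) \} \in \I$. Call $D \sub (\twoom)^n$ {\em $\I$-large} if for some permutation $\pi$ of $\{ 1, \ldots , n \}$,
\[ \forall^\I x_{\pi (1)} \cdots \forall^\I x_{\pi (n)} \;\; (x_1 , \ldots , x_n) \in D. \]

\begin{lem} \label{large}
If $\AS_n (\I)$ holds, then any two $\I$-large subsets of $(\twoom)^n$ intersect.
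\end{lem}

\begin{proof}
Let $D$ be large as witnessed by $\pi$. Call $(y_1, \ldots , y_l)$, $l \leq n$, {\em good} for $D$ if the displayed formula is true after deleting the first $l$ quantifiers and substituting $y_m$ for $x_{\pi (m)}$, $m \leq l$. The empty sequence is good. If $\bar y$ is good and of length less than $n$, then the set $E_D(\bar y)$ of those $y$ for which $\bar y^\frown y$ is not good belongs to $\I$.

Given two large sets, let $f(u)$ be the union of all sets $E_D (\bar y)$, where $D$ is one of the two and $\bar y$ is good for $D$, of length less than $n$, and has its entries in $u$. Let $\{ x_1, \ldots , x_n \}$ be free for $f$. For either set, with its permutation $\pi$, induction on $l$ shows that $(x_{\pi (1)} , \ldots , x_{\pi (l)})$ is good. So $(x_1, \ldots , x_n)$ lies in both sets.
\end{proof}

For $\I = \M$ this is the promised form of the Kuratowski-Ulam theorem. For $n=2$ the converse holds too: if $f : \twoom \to \I$ has no free pair, then $\{ (x,y) : y \in f(x) \}$ has its vertical sections in $\I$ and its horizontal sections in the dual filter.

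\begin{prop} \label{fubini}
Assume $\AS_n (\N)$. If $\varphi : [0,1]^n \to \RR$ is bounded, then any two of its $n!$ iterated integrals that exist are equal.
\end{prop}

\begin{proof}
Suppose the iterated integral with $x_1$ outermost and $x_n$ innermost exists and has value $v$. Put $\varphi_n = \varphi$. Let $\varphi_{l-1} (x_1, \ldots , x_{l-1}) = \int \varphi_l (x_1, \ldots , x_l) \, dx_l$ if this integral exists, and $0$ otherwise. Our assumption means that $\varphi_0 = v$ and that, for each $l$, the integral defining $\varphi_{l-1}$ exists for almost all $x_1$, \ldots , for almost all $x_{l-1}$.

Let $\bar x^1, \ldots , \bar x^n$ range over $[0,1]^\omega$, which is measure isomorphic to $\twoom$. For almost all $\bar x^1$, \ldots , for almost all $\bar x^{l-1}$, the integrals $\varphi_{l-1} (x^1_m , \ldots , x^{l-1}_m)$, $m \in \omega$, all exist. In that case they are the means of the independent and uniformly bounded random variables $\bar x^l \mapsto \varphi_l (x^1_m, \ldots , x^l_m)$. By the strong law of large numbers, for almost all $\bar x^l$,
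\[ \lim_{N \to \infty} \frac{1}{N} \sum_{m < N} \Big( \varphi_l (x^1_m, \ldots , x^l_m) - \varphi_{l-1} (x^1_m, \ldots , x^{l-1}_m) \Big) = 0 . \]
Summing over $l$, we see that the set $D_v$ of all $(\bar x^1, \ldots , \bar x^n)$ for which the averages of the $\varphi (x^1_m, \ldots , x^n_m)$ converge to $v$ is $\N$-large. The same argument applies to any other order of integration. Since $D_v \cap D_{v'} = \emptyset$ for $v \neq v'$, Lemma~\ref{large} finishes the proof.
\end{proof}

We turn to necessary conditions.

\begin{prop} \label{necessary}
\begin{enumerate}
\item If $\AS (\I)$ holds, then $\twoom$ is not the union of a chain of members of $\I$.
\item If $\AS_n (\I)$ holds, then $\cov (\I) \geq \aleph_n$ and $\cc \geq \non (\I)^{+(n-1)}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Otherwise let $f(x)$ be a member of the chain containing $x$.

(ii) The bound on $\cc$ is immediate from Theorem~\ref{KS}, since sets of size less than $\non (\I)$ belong to $\I$. Suppose $\twoom$ is partitioned into sets $Z_\xi \in \I$, $\xi < \nu$, where $\nu < \aleph_n$. By Theorem~\ref{KS} there is $g : [\nu]^{n-1} \to [\nu]^{\leq \omega}$ without a free set. Let $g$ take the value $\emptyset$ on smaller sets. For $u \in [\twoom]^{n-1}$ put $\bar u = \{ \xi : u \cap Z_\xi \neq \emptyset \}$ and $f(u) = \bigcup \{ Z_\xi : \xi \in \bar u \cup g (\bar u) \}$. A free set for $f$ would meet $n$ different pieces, and their indices would form a free set for $g$.
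\end{proof}

\begin{cor} \label{lower}
If $\AS_n (\N)$ and $\AS_n (\M)$ hold, then $\cc \geq \aleph_{2n-1}$. If they hold for all $n$, then $\cc \geq \aleph_{\omega \cdot 2 + 1}$.
\end{cor}

\begin{proof}
We have $\non (\N) \geq \cov (\M) \geq \aleph_n$ and $\cc \geq \non (\N)^{+(n-1)}$. For the second part use in addition that $cf (\cc) > \omega$.
\end{proof}


\section{Tournaments and strategies}
\label{strategies}

\begin{defin}
A {\em bipartite tournament} is a triple $T = (R,C,\lhd)$, where $R$ and $C$ are disjoint sets, the {\em sides} of $T$, and $\lhd \; \sub (R \times C) \cup (C \times R)$ is such that for all $i \in R$ and $j \in C$ exactly one of $i \lhd j$ and $j \lhd i$ holds. Put $K = R \cup C$. For $S \sub K$ write $S_R = S \cap R$ and $S_C = S \cap C$. Say $k \in K$ is {\em above} $S$ if $k \notin S$ and $l \lhd k$ for all $l \in S$ on the side not containing $k$. \hfill $\dashv$
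\end{defin}

Our goal is to add reals $x_k$, $k \in K$, random for $k \in R$ and Cohen for $k \in C$, so that $x_k$ is generic over $\la x_l : l \in S \ra$ whenever $k$ is above $S$. No transitivity or well-foundedness is assumed.

\begin{exam}
If $j \lhd i$ for all $i \in R$ and $j \in C$, the goal is reached by adding first the Cohen reals and then the random reals. If always $i \lhd j$, it is reached by adding them in the opposite order. The cycle in the Introduction is the smallest tournament that cannot be arranged in a linear order. \hfill $\dashv$
\end{exam}

Fix a tournament $T$ for this section and the next. For $S \sub K$ let $X_S = (\twoom)^S$ and $\Omega_S = (\twoom)^{S_R}$. It is helpful to think of $j \in C$ as a player who sees the random reals $x_i$ with $i \lhd j$ and has to produce the bits of $x_j$ from them.

\begin{defin}
Let $S \sub K$ be countable. For $j \in S_C$ let $\Gamma^S_j$ be the set of continuous functions from $\Omega_S$ to $2$ that depend only on the coordinates $i \in S_R$ with $i \lhd j$. This is a countable set containing the two constant functions, and we give it the discrete topology. The Polish space of {\em strategies} for $S$ is
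\[ \Sigma_S = \prod_{(j,m) \in S_C \times \omega} \Gamma^S_j . \]
A {\em partial strategy} $p$ is the restriction of a strategy to a finite set, and $[p]$ is the basic open set of strategies extending $p$.

For $\sigma \in \Sigma_S$ and $r \in \Omega_S$, the {\em outcome} $\hat \sigma (r) \in X_S$ agrees with $r$ on $S_R$, and its $m$-th bit at $j \in S_C$ is $\sigma (j,m) (r)$. For Borel $B \sub X_S$ put
\[ P_S (B,\sigma) = \mu ( \{ r \in \Omega_S : \hat \sigma (r) \in B \} ). \eqno{\dashv} \]
\end{defin}

For fixed $\sigma$ this is a probability measure on $X_S$. For fixed $B$ it is a Borel function of $\sigma$, because $(\sigma,r) \mapsto \hat\sigma (r)$ is continuous (see~\cite[17.25]{Ke95}).

Let $S \sub S'$ be countable, so that $\Omega_{S'} = \Omega_S \times \Omega_{S' \sem S}$. We identify a subset of $X_S$ with its preimage in $X_{S'}$. We also regard a partial strategy for $S$ as one for $S'$ which ignores the new coordinates. In the other direction, given $\sigma \in \Sigma_{S'}$ and $z \in \Omega_{S' \sem S}$, the {\em section} $\sigma_z \in \Sigma_S$ is defined by
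\[ \sigma_z (j,m) (r) = \sigma (j,m) (r,z) \;\;\;\;\; \mbox{ for } j \in S_C , \; m \in \omega, \; r \in \Omega_S . \]
Sections of partial strategies are defined in the same way. By Fubini's theorem, for Borel $B \sub X_S$,
\begin{equation} \label{integral}
P_{S'} (B,\sigma) = \int P_S (B,\sigma_z) \, d\mu (z) .
\end{equation}

The next lemma says that random reals on which an event does not depend are of no use to generic players. It is responsible for the coherence of the whole construction. The proof follows the familiar construction of a perfect set of Cohen reals (cf.~\cite{My64}).

\begin{mainlem}[sections of generic strategies] \label{sections}
Let $S \sub S'$ be countable and let $G \sub \Sigma_S$ be comeager. Then comeager many $\sigma \in \Sigma_{S'}$ satisfy $\sigma_z \in G$ for {\em all} $z \in \Omega_{S' \sem S}$.
\end{mainlem}

\begin{proof}
We may assume $G$ is open and dense. Let $p$ be a partial strategy for $S'$ with domain $e$. It consists of finitely many continuous functions, and each of these depends on finitely many bits. So $p$ has only finitely many sections $p^1, \ldots , p^N$, all with domain $e_0 = e \cap (S_C \times \omega)$.

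Using the density of $G$, choose successively partial strategies $q^1 \sub \cdots \sub q^N$ for $S$, with domains disjoint from $e_0$, such that $[p^l \cup q^l] \sub G$ for each $l$. Regard $q = q^N$ as a partial strategy for $S'$. Its domain is disjoint from $e$, so $p \cup q$ is a partial strategy for $S'$. Every section of every $\sigma \in [p \cup q]$ extends some $p^l \cup q$ and therefore belongs to $G$. Thus the set in question has dense interior.
\end{proof}

Note that all sections receive the {\em same} extension $q$. This is why it does not matter which player sees which part of $z$.

\begin{cor} \label{coherence}
Let $S \sub S'$ be countable and let $B \sub X_S$ be Borel. Then $P_S (B,\sigma) = 0$ for comeager many $\sigma \in \Sigma_S$ iff $P_{S'} (B,\sigma) = 0$ for comeager many $\sigma \in \Sigma_{S'}$.
\end{cor}

\begin{proof}
The forward direction follows from Main Lemma~\ref{sections} and (\ref{integral}). If the left-hand side fails, then by the Baire property there is a partial strategy $p$ for $S$ such that
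\[ G = \{ \sigma \in \Sigma_S : \sigma \notin [p] \mbox{ or } P_S (B,\sigma) > 0 \} \]
is comeager. If $\sigma \in \Sigma_{S'}$ extends $p$, so do all its sections. By Main Lemma~\ref{sections}, for comeager many such $\sigma$ the integrand in (\ref{integral}) is everywhere positive. So the right-hand side fails.
\end{proof}


\section{The shattered product}
\label{product}

A {\em Baire set} in $X_K$ is the preimage of a Borel subset of $X_S$ for some countable $S \sub K$. We call $S$ a {\em support} of the set.

\begin{defin}
A Baire set $B$ with support $S$ is {\em negligible} if $P_S (B,\sigma) = 0$ for comeager many $\sigma \in \Sigma_S$. Let $\J_T$ be the family of negligible sets. The {\em shattered product} $\Sh_T$ is the Boolean algebra of Baire sets modulo $\J_T$. \hfill $\dashv$
\end{defin}

By Corollary~\ref{coherence} the choice of the support is irrelevant. Countably many Baire sets have a common support, so $\J_T$ is a proper $\sigma$-ideal. Hence $\Sh_T$ is $\sigma$-complete, and countable unions represent suprema.

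The role of finitely additive measures in iterations of this kind is explained in~\cite{Ka89, Br23}. We obtain one from Kelley's criterion~\cite{Kel59}. It says that a Boolean algebra carries a finitely additive strictly positive measure if its nonzero elements are covered by countably many sets $Q$ with the following property: there is $\varepsilon > 0$ such that for every finite sequence $b_1, \ldots , b_N$ from $Q$, some subsequence of length at least $\varepsilon N$ has nonzero product.

\begin{mainlem}[the chain condition] \label{ccc}
$\Sh_T$ carries a finitely additive strictly positive measure. In particular, it is ccc and complete.
\end{mainlem}

\begin{proof}
For a strategy $\sigma$ and a partial strategy $p$, let $\sigma^p$ be the result of overwriting $\sigma$ by $p$. The map $\sigma \mapsto \sigma^p$ is continuous and open. Therefore
\begin{equation} \label{pullback}
\mbox{if } G \mbox{ is comeager in } [p], \mbox{ then } \sigma^p \in G \mbox{ for comeager many } \sigma .
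\end{equation}
If $e \sub S_C \times \omega$ is finite, we identify $t \in 2^e$ with a partial strategy consisting of constant functions.

For $d \in \omega$ and rational $\delta > 0$, let $Q_{d,\delta}$ be the family of Baire sets $B$ for which there are a support $S$ and a set $e \sub S_C \times \omega$ of size $d$ such that
\begin{equation} \label{weight}
\sum_{t \in 2^e} P_S (B, \sigma^t) \geq \delta \;\;\; \mbox{ for comeager many } \sigma \in \Sigma_S .
\end{equation}
Since $(\sigma^t)_z = (\sigma_z)^t$, Main Lemma~\ref{sections} and (\ref{integral}) show that (\ref{weight}) remains true, with the same $e$ and $\delta$, when $S$ is enlarged.

\begin{sclaim}
Every non-negligible Baire set belongs to some $Q_{d,\delta}$.
\end{sclaim}

\begin{proof}
Let $B$ be non-negligible with support $S$. There are a rational $\delta > 0$ and a partial strategy $p$ such that $P_S (B,\cdot) \geq \delta$ on a comeager subset of $[p]$. Let $e$ be the domain of $p$. By (\ref{pullback}), $P_S (B,\sigma^p) \geq \delta$ for comeager many $\sigma$. For each $r \in \Omega_S$, the outcome of $\sigma^p$ at $r$ equals the outcome of $\sigma^t$ at $r$, where $t \in 2^e$ lists the values at $r$ of the functions in $p$. Hence $P_S (B, \sigma^p) \leq \sum_{t \in 2^e} P_S (B,\sigma^t)$.
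\end{proof}

We verify Kelley's condition for $Q_{d,\delta}$ with $\varepsilon = 2^{-d} \delta$. Let $B_1, \ldots , B_N \in Q_{d,\delta}$, as witnessed by $e_1, \ldots , e_N$ and by a common support $S$. Put $e = \bigcup_l e_l$, and for $\sigma \in \Sigma_S$ consider the probability measure
\[ \bar P_\sigma = 2^{-|e|} \sum_{t \in 2^e} P_S ( \, \cdot \, , \sigma^t ) . \]
Fix $l$. By (\ref{pullback}), for comeager many $\sigma$ the inequality in (\ref{weight}) for $B_l$ and $e_l$ holds at each of the strategies $\sigma^s$, $s \in 2^{e \sem e_l}$. Summing over $s$ gives $\bar P_\sigma (B_l) \geq 2^{-|e|} \, 2^{|e| - d} \, \delta = \varepsilon$. Also by (\ref{pullback}), any given negligible set with support $S$ is $\bar P_\sigma$-null for comeager many $\sigma$.

So we can fix $\sigma$ such that $\bar P_\sigma (B_l) \geq \varepsilon$ for all $l$ and $\bar P_\sigma$ vanishes on all negligible atoms of the finite algebra generated by the $B_l$. The sum of the characteristic functions of the $B_l$ has $\bar P_\sigma$-integral at least $\varepsilon N$. Hence some atom of positive $\bar P_\sigma$-measure is contained in at least $\varepsilon N$ of the $B_l$. This atom is not negligible, as required. Finally, a $\sigma$-complete ccc algebra is complete.
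\end{proof}

Let $G$ be $\Sh_T$-generic over $V$. Define $x = \la x_k : k \in K \ra$ by letting $x_k (m) = 1$ iff the class of $\{ y \in X_K : y_k (m) = 1 \}$ belongs to $G$. As usual, induction on Borel codes shows that $x$ lies in (the reinterpretation of) a Baire set from $V$ iff the class of this set is in $G$. In particular, $x$ avoids all negligible sets of $V$.

\begin{obs} \label{reading}
\begin{enumerate}
\item For countable $S \sub K$ in $V$, the reals of $V[x \re S]$ are exactly the values $h (x \re S)$ of Borel functions $h : X_S \to \twoom$ coded in $V$.
\item For every $\Sh_T$-name $\dot y$ for a real there is a countable $S \sub K$ in $V$ such that $\dot y$ is forced to belong to $V [\dot x \re S]$. We call $S$ a {\em support} of $\dot y$.
\end{enumerate}
\end{obs}

\begin{proof}
The classes of the sets with support $S$ form a subalgebra closed under countable suprema. By the ccc it is a complete subalgebra, and its generic extension is $V [x \re S]$. Given a name $\dot y$, choose Baire sets $B_m$ representing the Boolean values of ``$\dot y (m) = 1$". If $S$ supports all $B_m$, define $h$ on $X_S$ by $h(y) (m) = 1$ iff $y \in B_m$. Then $\dot y = h (\dot x \re S)$ is forced. Both parts follow.
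\end{proof}

We can now show that $\Sh_T$ does what it was designed for.

\begin{theorem}[realization of tournaments] \label{realize}
Let $S \sub K$ be a countable set in $V$, and let $k$ be above $S$.
\begin{enumerate}
\item If $k \in R$, then $x_k$ is random over $V [x \re S]$.
\item If $k \in C$, then $x_k$ is Cohen over $V [x \re S]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $S' = S \cup \{ k \}$, so that $X_{S'} = X_S \times \twoom$.

(i) Code null $G_\delta$ sets by sequences of open sets whose $m$-th term has measure at most $2^{-m}$. A code in $V [x \re S]$ has the form $h (x \re S)$ with $h$ Borel. Since the set of codes is Borel, we may assume that every value $h(y)$ is a code, say for the null set $Z_y$. It suffices to see that the Borel set $B = \{ (y,b) : b \in Z_y \}$ is negligible. As $k$ is above $S$, no $j \in S_C$ satisfies $k \lhd j$. So for every $\sigma \in \Sigma_{S'}$, the restriction of the outcome $\hat \sigma (r)$ to $S$ does not depend on $r_k$. By Fubini's theorem $P_{S'} (B,\sigma) = 0$.

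(ii) In the same way it suffices to consider a Borel function $h$ on $X_S$ whose values are dense open subsets of the tree $2^{<\omega}$, and to show that
\[ B = \{ (y,c) : \mbox{no initial segment of } c \mbox{ belongs to } h(y) \} \]
is negligible. We have $\Omega_{S'} = \Omega_S$. As $k$ is above $S$, we also have $\Sigma_{S'} = \Sigma_S \times \Gamma^\omega$, where $\Gamma$ is the set of {\em all} continuous functions from $\Omega_S$ to $2$. By the Kuratowski-Ulam theorem it is enough to prove that for each $\sigma \in \Sigma_S$ and $\varepsilon > 0$, the set of $\tau \in \Gamma^\omega$ with $P_{S'} (B, (\sigma,\tau)) < \varepsilon$ has dense interior.

Let $\tau_0, \ldots , \tau_{m-1} \in \Gamma$ be given, and put $s(r) = \la \tau_0 (r), \ldots , \tau_{m-1} (r) \ra$. The Borel sets
\[ Y_l = \{ r \in \Omega_S : s(r)^\frown u \in h ( \hat \sigma (r)) \mbox{ for some } u \in 2^l \} \]
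increase with $l$ and cover $\Omega_S$. Fix $l$ with $\mu (Y_l) > 1 - \varepsilon / 2$ and a Borel function $u : \Omega_S \to 2^l$ choosing witnesses on $Y_l$. Since the clopen sets are dense in the measure algebra, there is a continuous $u' : \Omega_S \to 2^l$ agreeing with $u$ outside a set of measure less than $\varepsilon /2$. Let $\tau_m , \ldots , \tau_{m+l-1}$ be the coordinates of $u'$. Then $P_{S'} (B, (\sigma,\tau)) < \varepsilon$ for every $\tau$ beginning with $\tau_0 , \ldots , \tau_{m+l-1}$.
\end{proof}

In particular, distinct members of the same side give distinct reals, and each $x_j$, $j \in C$, is Cohen over $V$. So we may define $e_j \in \omega^\omega$ by $e_j (m) = \min \{ l \geq m : x_j (l) = 1 \}$. These functions are unbounded whichever way the edges of $T$ point.

\begin{lem} \label{unbounded}
If $S \sub K$ is a countable set in $V$ and $j \in C \sem S$, then no function in $V [x \re S]$ eventually dominates $e_j$.
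\end{lem}

\begin{proof}
Let $h : X_S \to \omega^\omega$ be Borel, $m_0 \in \omega$, and $S' = S \cup \{ j \}$. We show that
\[ B = \{ (y,c) : \mbox{for all } m \geq m_0 , \; c \mbox{ takes the value } 1 \mbox{ in } [m, h(y)(m)] \} \]
is negligible. Here $\Sigma_{S'} = \Sigma_S \times (\Gamma^{S'}_j)^\omega$. Fix $\sigma \in \Sigma_S$, $\varepsilon > 0$, and $\tau_0, \ldots , \tau_{m-1}$ with $m \geq m_0$. Choose $l \geq m$ such that $h (\hat \sigma (r)) (m) \leq l$ outside a set of measure less than $\varepsilon$, and let $\tau_m , \ldots , \tau_l$ be constantly $0$. Every $\tau$ beginning in this way has $P_{S'} (B,(\sigma,\tau)) < \varepsilon$. Conclude by the Kuratowski-Ulam theorem as before.
\end{proof}


\section{Free tournaments}
\label{free}

Theorem~\ref{realize} reduces our problem to one about tournaments.

\begin{defin}
Let $n \geq 2$. A tournament is {\em $n$-free} if for each side $L \in \{ R,C \}$ and each $F : [L]^{n-1} \to [K]^{\leq \omega}$ there is $H \in [L]^n$ such that every $k \in H$ is above $F (H \sem \{ k \})$. \hfill $\dashv$
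\end{defin}

\begin{lem} \label{transfer}
If $T$ is $n$-free, then $\Sh_T$ forces $\AS_n (\N)$ and $\AS_n (\M)$.
\end{lem}

\begin{proof}
Let $\dot f$ be a name for a function from $[\twoom]^{n-1}$ to $\N$. For $u \in [R]^{n-1}$ choose a name for a code of a null $G_\delta$ set containing $\dot f (\{ \dot x_i : i \in u \})$, and let $F(u)$ be a support of this name. The function $F$ belongs to the ground model, so we get $H \in [R]^n$ as in the definition. By Theorem~\ref{realize}, each $x_i$, $i \in H$, is random over $V [x \re F (H \sem \{ i \})]$. Hence $\{ x_i : i \in H \}$ is free for $f$. For $\M$ use $C$ instead of $R$.
\end{proof}

Assume GCH for the rest of this section, and let $\theta < \lambda$ with $\theta$ regular and uncountable. Fix disjoint sets $R$ and $C$ of size $\lambda$. Let $\TT$ be the forcing of partial functions from $R \times C$ to $2$ of size less than $\theta$, ordered by reverse inclusion. It is $<\theta$-closed and $\theta^+$-cc, so it preserves cofinalities. The generic function defines the {\em generic tournament}: the value $1$ at $(i,j)$ means $j \lhd i$, and the value $0$ means $i \lhd j$. Exchanging $R$ with $C$ and $0$ with $1$ leaves the situation unchanged. We call the members of $R$ {\em rows} and those of $C$ {\em columns}. A condition {\em mentions} a row or column if it occurs in its domain.

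To put a row $i$ above a set we must write $1$'s into this row. The difficulty is that deciding $F$ may force us to write $0$'s there first. We deal with this by keeping many candidates for the row, arranged so that each column spoils only finitely many of them.

\begin{mainlem}[freeness of the generic tournament] \label{generic}
If $n \geq 2$, $\theta \geq \aleph_n$, and $\lambda \geq \theta^{+(n-1)}$, then $\TT$ forces that the generic tournament is $n$-free.
\end{mainlem}

\begin{proof}
By symmetry it suffices to treat the side $R$. Let $\dot F$ be a name for a function from $[R]^{n-1}$ to $[K]^{\leq \omega}$, and let $p \in \TT$. By closure, the values of $\dot F$ lie in $V$. For $u \in [R]^{n-1}$ fix a maximal antichain $A_u$ of conditions deciding $\dot F (u)$. Let $g(u)$ be the set of rows that are mentioned by a member of $A_u$ or belong to the value of $\dot F (u)$ decided by a member of $A_u$. Then $|g(u)| \leq \theta$.

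\smallskip

\underline{Choice of $n-1$ rows}. Fix $Y \sub R$ of size $\theta$ containing all rows mentioned by $p$. Apply Theorem~\ref{KS}, with $\kappa = \theta^+$ and $d = n-2$, to the function
\[ v \mapsto Y \cup \bigcup \{ g (v \cup \{ i \}) : i \in Y \sem v \} \]
on $[R]^{n-2}$. With $L_0 = \{ 1, \ldots , n-1 \}$, we obtain distinct rows $i_l \notin Y$, $l \in L_0$, such that
\begin{equation} \label{fresh}
i_l \notin g ( \{ i \} \cup \{ i_m : m \in L_0 \sem \{ l \} \} ) \;\;\;\;\; \mbox{ for all } l \in L_0 \mbox{ and } i \in Y .
\end{equation}

\underline{Candidates for these rows}. Let $\nu = \aleph_{n-1}$, so that $\nu < \theta$. A {\em state} is a triple $(q, D, \la w_\alpha : \alpha < \nu \ra)$ such that
\begin{itemize}
\item $q \leq p$ is a condition mentioning none of the rows $i_l$, $l \in L_0$,
\item $D \sub C$, $|D| < \theta$, and $w_\alpha : D \to 2$ for all $\alpha < \nu$,
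\item for each $j \in D$, the set $\{ \alpha < \nu : w_\alpha (j) = 0 \}$ is finite.
\end{itemize}
States are ordered by extension in all components. We begin with $q = p$ and $D = \emptyset$. Since $\theta$ is regular, the union of an increasing sequence of at most $\nu$ states is a state. Given a state, a set $L \sub L_0$, and an injection $a : L \to \nu$, let $q[a]$ be the condition obtained from $q$ by writing $w_{a(l)}$ into row $i_l$ for each $l \in L$. Passing to a larger state strengthens all $q[a]$.

\begin{sclaim} \label{step}
Let $a : L \to \nu$ be an injection, and let $A$ be a maximal antichain whose members mention no row $i_l$ with $l \in L_0 \sem L$. Then every state extends to one in which $q[a]$ is stronger than some member of $A$.
\end{sclaim}

\begin{proof}
Choose $s \in A$ compatible with $q[a]$. Add to $q$ the part of $s$ outside the rows $i_l$, $l \in L_0$, and add to $D$ all columns mentioned by $s$. For a new column $j$, put $w_{a(l)} (j) = s (i_l , j)$ whenever $l \in L$ and the right-hand side is defined. Let all other values $w_\alpha (j)$ be $1$. On the old columns $s$ agrees with the $w_{a(l)}$ by compatibility. So the new $q[a]$ extends $s$, and each new column has at most $n-1$ zeros.
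\end{proof}

\underline{Choice of the last row}. Let $u_0 = \{ i_l : l \in L_0 \}$. Apply the claim to $A_{u_0}$ and to each of the $\nu$ many injections $a : L_0 \to \nu$ in turn. We reach a state in which every such $q[a]$ decides $\dot F (u_0)$. The union $U$ of the decided values has size at most $\nu$. As $|Y| = \theta$, there is $i_0 \in Y \sem U$ not mentioned by $q$. Extend $q$ by putting $q (i_0 , j) = 1$ for all $j \in U \cap C$. From now on,
\begin{equation} \label{rowzero}
q[a] \mbox{ forces that } i_0 \mbox{ is above } \dot F (u_0), \mbox{ for every injection } a : L_0 \to \nu .
\end{equation}

\underline{Deciding the other values}. Put $H = u_0 \cup \{ i_0 \}$. For $l \in L_0$ let $u_l = H \sem \{ i_l \}$ and $L_l = L_0 \sem \{ l \}$. By (\ref{fresh}), no member of $A_{u_l}$ mentions $i_l$. So we may apply the claim to $A_{u_l}$ and each injection $a : L_l \to \nu$, for all $l \in L_0$. We reach a final state in which each such $q[a]$ extends a member of $A_{u_l}$ and thus forces $\dot F (u_l) = F^l_a$ for a countable set $F^l_a$. Again by (\ref{fresh}), $i_l \notin F^l_a$.

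\smallskip

\underline{Selection of the candidates}. Work with the final state. For $v \in [\nu]^{n-2}$ let $h(v)$ be the set of all $\beta < \nu$ such that $w_\beta (j) = 0$ for some $l \in L_0$, some bijection $a : L_l \to v$, and some $j \in D \cap F^l_a$. By the last clause in the definition of a state, $h(v)$ is countable. Apply Theorem~\ref{KS} with $\kappa = \aleph_1$ and $d = n-2$. It gives an injection $a : L_0 \to \nu$ whose range is free for $h$.

For $l \in L_0$, the condition $q[a]$ forces $\dot F (u_l) = F^l_{a \re L_l}$. By freeness it has no $0$ in row $i_l$ at any column of this set. Hence we may strengthen $q[a]$ so that, for each $l \in L_0$, row $i_l$ has the value $1$ at all columns in $F^l_{a \re L_l}$. The resulting condition extends $p$. Together with (\ref{rowzero}) we see that it forces every $i \in H$ to be above $\dot F (H \sem \{ i \})$.
\end{proof}


\section{The shattered product of the generic tournament}
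\label{model}

We prove Main Theorem B. Let $V$ satisfy GCH and let $\theta$ and $\lambda$ be as in its statement. Let $T$ be the generic tournament added by $\TT$, put $W = V[T]$, and let $G$ be $\Sh_T$-generic over $W$. The results of Section~\ref{product} are applied with $W$ as ground model. Both steps preserve cofinalities. The following facts refer to $W[G]$.

\begin{fact}
$\AS_n (\N)$ and $\AS_n (\M)$ hold for every $n \geq 2$ with $\theta \geq \aleph_n$ and $\lambda \geq \theta^{+(n-1)}$.
\end{fact}

\begin{proof}
By Main Lemma~\ref{generic} and Lemma~\ref{transfer}.
\end{proof}

\begin{fact} \label{four}
$\cov (\N) = \non (\N) = \cov (\M) = \non (\M) = \theta$.
\end{fact}

\begin{proof}
The computation is modeled on~\cite[Section 4]{Br23}. Fix $Y \sub R$ of size $\theta$ in $V$. Every $S \sub K$ in $W$ of size less than $\theta$ belongs to $V$. Every condition in $\TT$ leaves some $i \in Y \sem S$ unmentioned, and can be extended so as to put $i$ above $S$. Hence in $W$ every such $S$ has a member of $Y$ above it.

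Given names for codes of fewer than $\theta$ null $G_\delta$ sets, let $S$ be the union of their supports, and let $i \in Y$ be above $S$. Then $i$ is above each of the supports, so $x_i$ avoids all these null sets by Theorem~\ref{realize}. This shows both that $\cov (\N) \geq \theta$ and that $\{ x_i : i \in Y \}$ is not null, so that $\non (\N) \leq \theta$. The same argument on the side $C$ gives $\cov (\M) \geq \theta$ and $\non (\M) \leq \theta$. Rothberger's inequalities~\cite[Theorem 2.1.7]{BJ95} now yield the four equalities.
\end{proof}

\begin{fact}
$\bb = \aleph_1$ and $\dd = \cc = \lambda$.
\end{fact}

\begin{proof}
$\TT$ adds no countable sequences, so CH and $\lambda^{\aleph_0} = \lambda$ hold in $W$. By Observation~\ref{reading}, $\cc \leq \lambda$. Let $J \sub C$ be a set of size $\aleph_1$ in $W$. Any support misses some $j \in J$, so $\{ e_j : j \in J \}$ is unbounded by Lemma~\ref{unbounded}. Similarly, the supports of fewer than $\lambda$ names for functions all miss some $j \in C$, and none of these functions eventually dominates $e_j$. Thus $\dd \geq \lambda$.
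\end{proof}

This proves Main Theorem B. Taking $\theta = \aleph_n$ and $\lambda = \aleph_{2n-1}$, we attain the first bound in Corollary~\ref{lower}. Taking $\theta = \aleph_{\omega + 1}$ and $\lambda = \aleph_{\omega \cdot 2 + 1}$, we attain the second. For $n = 2$, Lemma~\ref{large} and Proposition~\ref{fubini} complete the proof of Main Theorem A.

\begin{cor}
$\AS (\N)$ does not imply $\non (\N) < \cov (\N)$, and $\AS (\M)$ does not imply $\non (\M) < \cov (\M)$. Furthermore, it is consistent that $\RR$ is neither the union of a chain of null sets nor the union of a chain of meager sets.
\end{cor}

\begin{proof}
By Main Theorem B and Proposition~\ref{necessary} (i).
\end{proof}


\section{Remarks and questions}
\label{problems}

The pattern of genericity used in~\cite{Br23} can be read as a tournament, and this makes the relation between the two constructions more concrete.

\begin{exam}
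Let $\kappa < \lambda$ be regular and uncountable. Let $R$ be the disjoint union of $\kappa$ and $\lambda$, and let $C = \kappa \times \lambda$. Put $i \lhd (\zeta,\eta)$ iff $i$ is below $\zeta$ in the copy of $\kappa$ or below $\eta$ in the copy of $\lambda$. Every set of size less than $\kappa$ has a member of $C$ and a member of the copy of $\kappa$ above it. Every set of size less than $\lambda$ has a member of the copy of $\lambda$ above it. Arguing as in Fact~\ref{four}, we see that the shattered product forces $\cov (\M) = \non (\N) = \kappa$ and $\cov (\N) = \non (\M) = \lambda$. This is Brendle's Main Theorem A. We do not claim that the two algebras are isomorphic. \hfill $\dashv$
\end{exam}

Ciesielski and Laczkovich~\cite{CL03} also study a stronger principle, (SFP), together with its category analogue. It asserts that the iterated integrals of a bounded function with measurable sections always {\em exist} and agree. Our theorem gives equality only when the integrals exist, and our argument does not reach (SFP), because it chooses both members of a free pair among the generic reals.

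\begin{question}
Can {\rm (SFP)} and its category analogue hold simultaneously?
\end{question}

In our models $\bb = \aleph_1$ and $\dd = \cc$. We do not know whether the axioms have any bearing on these values.

\begin{question}
Is $\AS (\N) + \AS (\M)$ consistent with $\bb > \aleph_1$? With $\dd < \cc$?
\end{question}

Finally, the symmetry of the generic tournament makes the four covering and uniformity numbers equal. A less symmetric free tournament might separate them.

\begin{question}
Is $\AS (\N)$ consistent with $\non (\M) < \cov (\M)$? Is $\AS (\M)$ consistent with $\non (\N) < \cov (\N)$?
\end{question}


\end{document}
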